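\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Large switching classes with soluble automorphism groups\\
contain only reconstructible graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{switching deck} of a graph on $n$ vertices is the multiset of the $n$
unlabelled graphs obtained by switching it at a single vertex. Stanley proved in
1985 that the deck determines the graph unless $4$ divides $n$. It is
conjectured that it does so whenever $n>4$.

The problem turns on the action of the automorphism group of a switching class
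on the graphs in the class. We prove that, with finitely many exceptions, the
conjecture holds whenever this group is soluble. No assumption is made on its
order, which may be far beyond the reach of the usual counting argument. More
generally, in the group of any counterexample, every soluble $2$-closed subgroup
fixing a graph has exponentially large index.
\end{abstract}

\section{Introduction}

Our main result concerns Stanley's switching reconstruction
problem~\cite{stanley}.

\begin{theorem}\label{main}
There is a number $n_0$ with the following property. If $\cS$ is a switching
class on more than $n_0$ vertices and $\Aut(\cS)$ is soluble, then every graph
in $\cS$ is determined up to isomorphism by its switching deck.
\end{theorem}

It is a consequence of a theorem about arbitrary switching classes.

\begin{theorem}\label{index}
There is a constant $\varepsilon>0$ with the following property. Let $\cS$ be a
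switching class on $n>4$ vertices containing a graph which is not determined by
its switching deck. If $H$ is a soluble $2$-closed group of automorphisms of a
graph in $\cS$, then $|\Aut(\cS):H|\ge2^{\varepsilon n-2}$.
\end{theorem}

Sections~2 and~3 supply definitions and background. In Section~4 we bound from
below the number of orbits of a group on the support of an eigenfunction of the
cube. Sections~5 and~6 show that this bound is exponential for soluble groups.
Three small groups need individual treatment, which is postponed to Section~7.

These theorems fall short of the full conjecture in two ways. Insoluble groups
remain open. Also, the proof uses a limiting argument, so we give no value for
$n_0$ and do not determine the exceptions. (There is an exception on four
vertices, described below.)

\section{Soluble permutation groups}

Logarithms are to base $2$. We use the following bounds, of which the first is
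due to Dixon~\cite{dixon} and the second to P\'alfy~\cite{palfy} and
Wolf~\cite{wolf}.

\begin{theorem}\label{orders}
A soluble permutation group of degree $t$ has order at most $24^{(t-1)/3}$. If
it is primitive, its order is at most $24^{-1/3}t^{13/4}$.
\end{theorem}

A soluble primitive group $P$ has a regular elementary abelian normal subgroup,
all of whose complements are conjugate. If its degree $t$ is $2,3,4,5,7,8$ or
$9$, then it lies in a $2$-transitive group of order $2,6,24,20,42,168$ or $432$
respectively. Hence
\begin{equation}\label{prim1}
2\log|P|\le 3t-2-\tfrac45
\end{equation}
in all cases, and
\begin{equation}\label{prim2}
2\log|P|\le 2t-2-\tfrac14
\end{equation}
unless $P$ is $2$-transitive and $t\in\{2,3,4,5,8,9\}$.

A permutation group $H$ is \emph{$2$-closed} (Wielandt~\cite{wielandt}), or
simply \emph{closed}, if it contains every permutation preserving all its orbits
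on ordered pairs. Automorphism groups of graphs are closed. In a closed group,
so are the point stabilisers and the kernels of actions on systems of blocks. We
write $r(H)$ for the number of orbits of $H$.

Two distinct orbits $O,O'$ are \emph{tied} if $H$ is intransitive on
$O\times O'$. This makes the set of orbits into a graph, and we call $H$
\emph{connected} if the graph is connected. The \emph{components} of $H$ are the
groups it induces on the unions of the orbits in the connected components of
this graph. If $H$ is closed, then its components are closed and $H$ is their
direct product, because an element of a component, extended by the identity,
preserves every orbit on pairs.

We call $H$ \emph{wreathed} if it permutes transitively the parts of a partition
into two or more \emph{rows}, in such a way that, for each $h\in H$ and each row
$Y$, some element of $H$ agrees with $h$ on $Y$ and fixes every point outside
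$Y\cup Y^h$. Such a group induces the symmetric group on its rows.

\begin{lemma}\label{rows}
Let a closed group $H$ permute the parts of a partition $2$-transitively.
Suppose that the orbits of a subgroup $C$ are the intersections of the parts
with the $H$-orbits, and that no two $C$-orbits in different parts are tied.
Then $H$ is wreathed, with the parts as rows.
\end{lemma}

\begin{pf}
If $u,v$ lie in different parts, the $H$-orbit of $(u,v)$ depends only on the
$H$-orbits of $u$ and $v$. So every orbit on pairs is preserved by the
permutation which acts as $h$ on $Y$, as $h^{-1}$ on $Y^h$ if $Y^h\ne Y$, and
trivially elsewhere.
\end{pf}

\section{Switching}

To \emph{switch} a graph at a vertex is to interchange the neighbours and
non-neighbours of that vertex. The graphs which can be reached from a given one
by repeated switching form its \emph{switching class} $\cS$, and $\Aut(\cS)$ is
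the group of vertex permutations preserving $\cS$; see Seidel~\cite{seidel}.
Cameron and Spiga~\cite{cs} studied the orbits of $\Aut(\cS)$ on $\cS$, and
determined the primitive cases in which there is no regular orbit. We are
concerned with the way in which these orbits are joined by single switchings.

The \emph{switching deck} of a graph is the multiset of isomorphism types
obtained by switching at each vertex in turn. A graph is \emph{reconstructible}
if every graph with the same deck is isomorphic to it.

\paragraph{Example}
The null graph on four vertices and the $4$-cycle have the same deck, four
copies of $K_{1,3}$. The group of their switching class is $S_4$.

\medskip

Stanley~\cite{stanley} proved that graphs on $n$ vertices are reconstructible if
$4\nmid n$. The assertion that this holds for all $n>4$ is in Bondy's list of
conjectures~\cite{bondy}; see~\cite{cds} for a recent account. It has been
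confirmed in several cases:
\begin{enumerate}\itemsep0pt
\item Krasikov~\cite{krasikov} treated disconnected graphs, and graphs
satisfying certain bounds on the valencies.
\item Ellingham and Royle~\cite{er} treated triangle-free graphs.
\item Niesink~\cite{niesink} checked $n=8$ and $n=12$ by computer, and gave a
bound on the automorphism group of a counterexample.
\end{enumerate}

Our starting point is Stanley's Fourier argument. Fix $\Gamma\in\cS$, with
vertex set $\Omega$ and Seidel matrix $S$ (having entries $0$ on the diagonal,
$-1$ for edges and $1$ for non-edges). A real function on the cube
$Q=\{\pm1\}^\Omega$ is a linear combination of the monomials
$x_T=\prod_{v\in T}x_v$. It is \emph{homogeneous} if all the sets $T$ occurring
have the same size.

\begin{lemma}\label{fourier}
Suppose that $n>4$ and that $\cS$ contains a non-reconstructible graph. Then
there is a non-zero homogeneous $\Aut(\Gamma)$-invariant function $f$ on $Q$
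such that $x^\top Sx$ is constant on the support of $f$, and each
$H\le\Aut(\Gamma)$ has at most $4|\Aut(\cS):H|$ orbits on this support.
\end{lemma}

\begin{pf}
For $x\in Q$, let $\Gamma_x$ have Seidel matrix $(x_uS_{uv}x_v)$. The signed
permutation matrices commuting with $S$ form a group $\hat A$ of order
$2|\Aut(\cS)|$, and $\Gamma_y\cong\Gamma_z$ if and only if $y$ and $z$ lie in
the same $\hat A$-orbit. Two graphs with the same deck can be labelled so as to
lie in one switching class. So there are non-isomorphic graphs
$\Gamma_y,\Gamma_z$ with the same deck. Let $\mu_y,\mu_z$ be the uniform
probability distributions on the orbits of $y,z$, and put $f=\mu_y-\mu_z$.

Let $X$ be the adjacency operator of the cube. Then $X\mu_y$ is
$\hat A$-invariant, and its sum over an orbit is the multiplicity of the
corresponding graph in the deck of $\Gamma_y$. Hence $Xf=0$. As
$Xx_T=(n-2|T|)x_T$, the function $f$ is homogeneous. The function $x^\top Sx$ is
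$\hat A$-invariant, and its sum over the neighbours of $y$ is $(n-4)y^\top Sy$;
so it takes the same value at $y$ and $z$. Finally, each of the two
$\hat A$-orbits is a union of at most $|\hat A:H|$ orbits of $H$.
\end{pf}

The support of a non-zero homogeneous function has at least $2^{n/2}$ points
(compare Frankl and Pach~\cite{fp}). So a counterexample has
$|\Aut(\cS)|\ge2^{n/2-2}$. Counting of this kind goes back to
M\"uller~\cite{muller}, and was put in a general setting by Alon, Caro, Krasikov
and Roditty~\cite{ackr}. It is not enough here, since a soluble group of degree
$n$ can have more than $2^{3n/2}$ elements.

\section{Counting orbits}

We count orbits by the familiar device of taking partial derivatives of a
leading form. The algebra $\mathbb{R}[x_v:v\in\Omega]/(x_v^2:v\in\Omega)$ acts
on its own underlying space by \emph{contraction}: $x_U\circ x_T$ is
$x_{T\setminus U}$ if $U\subseteq T$, and $0$ otherwise. Note that
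$p\circ p>0$ for homogeneous $p\ne0$. Put $\ell_Y=\sum_{v\in Y}x_v$. We need a
theorem of Gottlieb~\cite{gottlieb} and Kantor~\cite{kantor}.

\begin{theorem}\label{gk}
If $j>|Y|/2$, then contraction by $\ell_Y^{2j-|Y|}$ is injective on forms of
degree $j$ in the variables indexed by $Y$.
\end{theorem}

Let $H$ be a permutation group of degree $n$. The \emph{type} of $x_T$ is the
vector $d=(|T\cap O|)_O$, indexed by the orbits. We put $|d|=|T|$, and write
$\bar d$ for the type of the complement of $T$. For a non-zero invariant $F$ of
type $d$, let $\cD(F)$ be the set of types $c$ such that $p\circ F\ne0$ for some
invariant $p$ of type $c$. This set contains $0$. It is also closed under
$c\mapsto d-c$, since $(p\circ F)\circ F\neq0$ whenever $p\circ F\ne0$. Define
\[
\psi(d)=\min_F|\cD(F)|,\qquad \Phi(H)=\min_d\psi(d)\psi(\bar d),
\]
where $F$ runs over the non-zero invariants of type $d$. By Theorem~\ref{gk},
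\begin{equation}\label{lef}
\psi(d)\ge2|d|-n+2\ \text{ if } n/2<|d|<n,\qquad \psi(d)\ge n+1\ \text{ if }|d|=n.
\end{equation}
Also $\psi(d)\ge2$ for $d\ne0$. Thus $\Phi(H)\ge\min\{n+1,4\}$.

\begin{lemma}\label{basic}
\begin{enumerate}\itemsep0pt
\item[(a)] For groups on disjoint sets,
$\Phi(H_1\times H_2)\ge\Phi(H_1)\Phi(H_2)$.
\item[(b)] If $H$ has $s$ orbits on the support of a non-zero homogeneous
$H$-invariant function $f$ on the cube, then $s^2\ge\Phi(H)$.
\end{enumerate}
\end{lemma}

\begin{pf}
(a) Let $F$ be a non-zero invariant of type $(d_1,d_2)$. Regard it as a
polynomial in the second set of variables, and take a non-zero coefficient. This
is an $H_1$-invariant, so there are $\psi(d_1)$ invariants $p_1$ of $H_1$, of
different types, with $p_1\circ F\ne0$. For each of them, the same argument
gives $\psi(d_2)$ invariants $p_2$ of $H_2$, of different types, with
$p_2p_1\circ F\ne0$.

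(b) Let $d$ be the lexicographically greatest type occurring in $f$, and $F$ the
part of $f$ of this type. For $c\in\cD(F)$, choose an invariant $p_c$ of type
$c$ with $p_c\circ F\ne0$. The pointwise product $p_cf$ on the cube (where
$x_v^2=1$) is invariant and vanishes off the support of $f$. Its part of least
degree is $p_c\circ f$, in which the greatest type is $d-c$. So these products
are linearly independent, and $s\ge\psi(d)$. Applying this argument to
$x_\Omega f$, with the opposite order, gives $s\ge\psi(\bar d)$.
\end{pf}

\begin{lemma}\label{wreath}
If $H$ is wreathed of degree $n$, then $\Phi(H)\ge6$ for $n\ge6$, and
$\Phi(H)\ge9$ for $n\ge24$. If the rows have size $k$, then $\psi(d)\ge3$
whenever $|d|>k$.
\end{lemma}

\begin{pf}
Let $F$ be a non-zero invariant of type $d$. Choose $x_T$ occurring in $F$ with
$T$ meeting as few rows as possible. Suppose that it meets at least two, as it
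must if $|d|>k$. Let $U$ be its intersection with one of them, and $p$ the sum
of the $x_{U'}$ over the images $U'$ of $U$. The coefficient of
$x_{T\setminus U}$ in $p\circ F$ is the sum of the coefficients in $F$ of the
disjoint unions $(T\setminus U)\cup U'$. Such a set either meets fewer rows than
$T$, or is an image of $T$. So $p\circ F\ne0$, and $|\cD(F)|\ge3$.

Suppose instead that $T$ lies in one row, that there are just two rows
$Y_1,Y_2$, and that $|d|\ge\max\{3,k/2+1\}$. Let $F_i$ be the part of $F$
supported in $Y_i$. Put $\ell_i=\ell_{Y_i}$ and $q_i=\ell_i^2\circ F_i$, which
is non-zero by Theorem~\ref{gk}. Then
\[
\ell_1^2q_1+\ell_2^2q_2=(\ell_1+\ell_2)(\ell_1q_1+\ell_2q_2)-\ell_1\ell_2(q_1+q_2)
\]
contracts $F$ to a positive number. So one of the invariants $\ell_1+\ell_2$ and
$\ell_1\ell_2$ does not annihilate $F$, and again $|\cD(F)|\ge3$.

Hence $\psi(d)\ge3$ if $|d|=n/2\ge3$, and also if $n\ge24$ and $|d|>n/3$. The
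bounds on $\Phi$ now follow from~(\ref{lef}).
\end{pf}

For $N=2,4$ we define a group $W_N$ of degree $4N$. The group $W_2$ is the
dihedral group of order $8$, acting on the vertices and edges of a square. The
group $W_4$ is the Weyl group of type $D_4$, of order $192$, acting on the eight
vectors $\pm e_i$ of $\mathbb{R}^4$ and the eight vectors
$\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs. The next
lemma is proved in Section~7.

\begin{lemma}\label{small}
We have $\Phi(W_2)\ge6$ and $\Phi(W_4)\ge6$. If $H$ is $S_4$ acting on three
copies of its natural set, then $\Phi(H)\ge16$.
\end{lemma}

For a connected group $K$, put $\Phi^*(K)=3^{3/2}$ if $K$ has degree $4$ and is
generated by a double transposition. Put $\Phi^*(K)=\Phi(K)$ otherwise. For a
closed group $H$, define
\[
v(H)=\max_{H'}\Bigl(\sum_K\log\Phi^*(K)-2\log|H:H'|\Bigr),
\]
where $H'$ runs over the closed subgroups of $H$, and $K$ over the components of
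$H'$. The improvement from $4$ to $3^{3/2}$ for double transpositions is
essential. It comes from the constancy of $x^\top Sx$, that is, from the
reconstructibility of the number of edges.

\begin{prop}\label{count}
Let $f$ be as in Lemma~\ref{fourier}. If a closed subgroup $H$ of $\Aut(\Gamma)$
has $s$ orbits on the support of $f$, then $2\log s\ge v(H)$.
\end{prop}

\begin{pf}
Passing to a subgroup multiplies $s$ by at most the index. So it suffices to
prove that $s^2\ge\prod\Phi^*(K)$, the product being over the components of $H$
itself.

Suppose that $t$ components are generated by double transpositions. For such a
component $K=\langle(a\,a')(b\,b')\rangle$, put
\[
w=(x_a-x_{a'})(x_b-x_{b'}),\quad g_0=1,\quad g_2=x_ax_{a'}+x_bx_{b'},\quad
g_4=x_ax_{a'}x_bx_{b'}.
\]
On the cube, $w^2=4(g_0-g_2+g_4)$. The $K$-invariant functions of these four
variables have a homogeneous basis consisting of $w=w_K$ and nine functions
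fixed by both transpositions, among them $g_0,g_2,g_4$. Expand $f$ in products
of these basis functions and of monomials in the other variables. Write
$f=\sum f_J$, where $f_J$ collects the terms having the factor $w_K$ exactly for
$K\in J$. Let $j$ be the least size of a set $J$ with $f_J\ne0$. We claim that
$j\le t/4$.

Let $E$ be the group generated by all $2t$ transpositions. As $x^\top Sx$ is
$H$-invariant, it is the sum of an $E$-invariant function and $\sum_Kc_Kw_K$,
for some constants $c_K$. If $c_K=0$, then $(a\,a')\in\Aut(\Gamma)$, so $w_K$
does not occur in $f$. Now $(x^\top Sx)f$ is a scalar multiple of $f$. Assume
that $j>0$, and compare the terms with $j-1$ factors $w_K$. Separating them by
degree, we obtain
\[
\sum_Kc_KR_{K,i}\sum_{|J|=j}f_J=0\qquad(i=0,2,4),
\]
where $R_{K,i}$ replaces $w_K$ by $g_i$ and annihilates the terms without $w_K$.

Take a term of some $f_J$ with $|J|=j$. Let $J_i$ be the set of $K$ with
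$c_K\ne0$ at which this term has the factor $g_i$. Consider the terms which
agree with it outside $J\cup J_i$, and have $w$ or $g_i$ at each member of
$J\cup J_i$. After rescaling, the operator $\sum c_KR_{K,i}$ acts on them as
contraction by $\ell_{J\cup J_i}$ in degree $j$, and no other terms contribute
to their images. By Theorem~\ref{gk}, $|J_i|\ge j$. Since $J,J_0,J_2,J_4$ are
disjoint, the claim follows.

Fix $J$ with $|J|=j$ and $f_J\ne0$, and write $f_J=f'\prod_{K\in J}w_K$. Then
$f'$ is a homogeneous function of the remaining variables. It is invariant under
the group $H^*$ obtained from $H$ by deleting the components in $J$ and
replacing the other $t-j$ double transpositions by $S_2\times S_2$. As $f_J$ is
a linear combination of $E$-translates of $f$, the group $HE$ has at most $s$
orbits on its support. So $H^*$ has at most $s$ orbits on the support of $f'$.
The result follows from Lemma~\ref{basic}, since $\Phi(S_2)\ge3$ and
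$9^{t-j}\ge3^{3t/2}$.
\end{pf}

Our task is now to show that $v(H)$ grows linearly with the degree. It is
convenient to use the \emph{excess} $e(H)=v(H)-r(H)$. If $C$ is a closed
subgroup of $H$, with components $K$, then the definition gives
\begin{equation}\label{gain}
e(H)\ge g+\sum_Ke(K),\qquad\text{where } g=r(C)-r(H)-2\log|H:C|.
\end{equation}
We call $g$ the \emph{gain}.

\section{Splitting the orbits}

Throughout this section, $H$ is soluble, closed and connected, with orbits
$O_1,\ldots,O_r$. Put
\[\gamma=\log(16/9)=0.8300\ldots.\]

A \emph{quotient} of an orbit is a system of blocks in it, regarded as an
$H$-set. Two tied orbits have quotients $\Delta,\Delta'$ such that $H$ is
intransitive on $\Delta\times\Delta'$, but becomes transitive if either is
replaced by a proper quotient. We call such a pair a \emph{link}. The kernel on
$\Delta$ acts trivially on $\Delta'$, since otherwise we could replace $\Delta'$
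by the set of orbits of this kernel; and conversely. So one group $G$ is induced
faithfully on both sets. If their sizes are $m$ and $m'$, the \emph{deficit} of
the link is
\[\delta=2\log|G|-(m+m'-2).\]

\begin{lemma}\label{links}
For a link with $m\le m'$, one of the following holds:
\begin{enumerate}\itemsep0pt
\item[(a)] $\Delta\cong\Delta'$ is $2$-transitive and $m\in\{2,3,4,5,8,9\}$.
Here $\delta=0$ for $S_2$, $\delta=2-\gamma$ for $S_3$ and $A_4$,
$\delta=4-\gamma$ for $S_4$, and $\delta<1.52$ if $m\ge5$.
\item[(b)] $G$ acts on $\Delta\cup\Delta'$ as $W_2$, with $\delta=0$; or as
$W_4$, with $\delta=2-\gamma$; or $G=S_4$, $(m,m')=(4,6)$ and $\delta=2-\gamma$.
\item[(c)] $\delta\le-1/4$.
\end{enumerate}
Moreover, $\delta\le-m'/3+O(1)$.
\end{lemma}

\begin{pf}
Suppose first that $\Delta$ is primitive, with $m$ a power of the prime $p$. The
socle of $G$ acts non-trivially on $\Delta'$, so $p$ divides $m'$.
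By~(\ref{prim2}), we may assume that $\Delta$ is $2$-transitive, with $m$ as
in~(a). If $m'\ge m+p$, the orders listed in Section~2 give~(c), except for
$S_4$ with $m'=6$. If $m'=m$, the two permutation characters share an
irreducible constituent of degree $m-1$, and so are equal. The socle is then
regular on $\Delta'$, and conjugacy of complements gives~(a).

Now suppose that $\Delta$ has $N\ge2$ minimal blocks of size $s\ge2$, and let
$E$ be the kernel on the blocks. Then $|G|\le|E|T_N$, where $T_2=2$, $T_3=6$,
and $T_N=24^{(N-1)/3}$ for $N\ge4$. If $E=1$, this gives~(c). So assume that
$E\ne1$; then $E$ is transitive on each block. For $y\in\Delta'$, the group
$G_y$ is intransitive on $\Delta$ but, by minimality, transitive on the blocks.
Hence an orbit $\theta$ of $G_y$ meets all the blocks in non-empty proper
subsets of the same size. We use this to bound $|E|$.

\paragraph{Case $s=2$:}
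Here $E_y=1$, so $|E|$ is a power of $2$ dividing $m'$. For $N\le4$, inspection
gives $\delta<-0.8$ unless $(m,m',|G|)$ is $(4,4,8)$ or $(8,8,192)$. In these
two cases $E$ is regular on $\Delta'$, which is therefore identified with the
set of $E$-images of the transversal $\theta$. These are all the transversals
when $N=2$, and those of one parity when $N=4$; so we have $W_N$. For
$5\le N\le8$ we use $2\log|E|-m'\le-8$, and for $N>8$ we use $|E|\le m'$. Both
give $\delta<-0.6$.

\paragraph{Case $s=3$:}
The Sylow $3$-subgroup $V$ of $E$ is normal, and $V_y=1$; so $|V|=3^j$ divides
$m'$. The elementary abelian $2$-group $E/V$ acts faithfully on $V$, whence
$|E|\le6^j$. This gives $\delta<-0.4$, the worst case being $m=m'=9$.

\paragraph{Case $s=4$:}
Let $V$ consist of the elements of $E$ which lie in the Klein four-group on
every block. It is transitive on each block. As in the previous case,
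$|E:V|\le6^j$, where $3^j$ is the $3$-part of $|E|$.

If $\theta$ meets the blocks in one or three points, then $V_y=1$, so $|V|=2^k$
divides $m'$. A Sylow $3$-subgroup of $E$ acts faithfully on $V$, so
$j\le\lfloor k/2\rfloor$. Thus $2\log|E|-m'<3.17$, and $\delta<-0.7$.

If $\theta$ meets the blocks in two points, then $E_y$ is a $2$-group and
$|V_y|\le2^N$. So $2\cdot3^j$ divides $m'$, and $|E|\le2^{N+j}m'$. For $m'<12$
we have $N=2$ and $j=0$; for $m'\ge12$ we use $3^j\le m'/2$. We obtain
$\delta<-0.3$.

\paragraph{Case $s\ge5$:}
A non-empty proper subset has at least $s$ images under a $2$-transitive group
of degree $s$, by Fisher's inequality. So, for $s=5,7,8,9$, we have
$|E|\le m'I^N$, where $I=4,6,21,48$ respectively. The resulting bound on
$\delta$ is greatest when $m=m'=2s$, and is less than $-1/4$. For $s\ge11$, the
group induced on a block has order at most $s(s-1)$ if $s\le13$, and is bounded
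by Theorem~\ref{orders} if $s\ge16$. Hence $\log|G|\le0.82m-1.5$, and
$\delta\le-1$.

\medskip

In every case we have found that $\log|G|\le0.82m+O(\log m')$. This implies the
last assertion.
\end{pf}

A \emph{step} is the passage from $H$ to the kernel $C$ of its action on some
quotients of its orbits. The components of $C$ are the \emph{children}. The
$m_i$ orbits of $C$ in $O_i$ are the \emph{pieces} of $O_i$; they have equal
length. We say that $O_i$ is \emph{split} if $m_i>1$. Let $\sigma$ be the number
of split orbits, and put $D=r(C)-r$.

If $O_i$ and $O_j$ are tied, one of two things happens:
\begin{enumerate}\itemsep0pt
\item[($\alpha$)] $H$ is transitive on the pairs consisting of a piece of $O_i$
and a piece of $O_j$. Then all these pairs are tied under $C$, since otherwise
$H$ would be transitive on $O_i\times O_j$. This case occurs whenever one of the
two orbits is unsplit.
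\item[($\beta$)] $H$ is intransitive on these pairs. If also $H$ is
$2$-transitive on the pieces of $O_i$, then comparing permutation characters
shows that $m_j\ge m_i$.
\end{enumerate}

Call a child \emph{rich} if it has at least three orbits, two of which are
pieces of the same $H$-orbit. By~($\alpha$) and connectedness, every unsplit
orbit belongs to a rich child. Hence
\[\sum_{K\text{ rich}}(r(K)-2)=r-\sigma+\xi,\]
where a rich child containing $j$ pieces of split orbits contributes $j-2\ge0$
to $\xi$. For a parameter $\lambda$, define the \emph{surplus} of the step to be
\[
\Sigma_\lambda=g+\lambda\sum_{K\text{ rich}}(r(K)-2)-\lambda(r-2)
=g-\lambda(\sigma-2)+\lambda\xi.
\]
If $C$ is the kernel of a link $(\Delta_1,\Delta_2)$ between $O_1$ and $O_2$,
then
\begin{equation}\label{surplus}
\Sigma_\lambda=-\delta+(m_1-|\Delta_1|)+(m_2-|\Delta_2|)
+\sum_{i\ge3,\ m_i>1}(m_i-1-\lambda)+\lambda\xi.
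\end{equation}
Here $m_i$ is a multiple of $|\Delta_i|$, and $|\Delta_i|-\delta\ge\gamma$. Such
a step is \emph{flat} if $|H:C|=2$, only $O_1$ and $O_2$ are split, and $O_1$
has length at least $6$ and is tied to a third orbit. A flat step has $g=0$,
$D=2$ and $\Sigma_\lambda\ge0$.

\begin{lemma}\label{step}
If $r\ge3$, then one of the following holds:
\begin{enumerate}\itemsep0pt
\item[(a)] there is a flat step;
\item[(b)] there is a step with $\Sigma_\lambda\ge\gamma-\lambda$ for
$4/5\le\lambda\le\gamma$, in which either $C$ is the kernel of a link or
$|H:C|\le576$;
\item[(c)] $r=3$, and $H$ is wreathed with four rows, the kernel on the rows
having twelve orbits.
\end{enumerate}
If $r=4$ and every two orbits are tied, there is a step with
$\Sigma_\gamma\ge1-\gamma$.
\end{lemma}

\begin{pf}
Given a link, we can number the orbits so that it joins $O_1$ to $O_2$, and
$O_1$ is tied to $O_3$. Let $C$ be its kernel. By~(\ref{surplus}), we may assume
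that $m_i=|\Delta_i|$ for $i=1,2$.

\paragraph{Case 1:} some link has $\delta\le0$.

Use this link. If a third orbit is split, then $\Sigma_\lambda\ge1-\lambda$.
Otherwise~($\alpha$) gives $\xi\ge m_1-2$, so we may assume that $m_1=2$. The
pieces of $O_1$ are tied to $O_3$, so they are not single points. If
$|O_1|\ge6$, the step is flat.

If $|O_1|=4$, then $H$ induces a $2$-group on $O_1$. So a link between $O_1$ and
$O_3$, with kernel $C'$ say, has deficit at most $0$. Pass to $C\cap C'$. If
$C'\le C$, the splitting of $O_2$ costs nothing. If not, the index doubles, and
each of the two or more $C'$-orbits in $O_1$ is split as well. Either way, the
gain counted on $O_1,O_2,O_3$ is at least $1$, so $\Sigma_\lambda\ge1-\lambda$.

\paragraph{Case 2:} every link has $\delta>0$.

Now both sides of every link have size at least $3$. Take any link, and apply
the dichotomy to $O_1$ and $O_3$.

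Under~($\beta$), the two sets of pieces have quotients forming a link, so
$m_3\ge3$. Also $m_3\ge m_1$ if $\Delta_1$ is $2$-transitive. By
Lemma~\ref{links}, we have $m_3-1-\delta\ge\gamma$, and hence~(b), unless
$G=S_4$ and $m_1=m_2=m_3=4$.

Under~($\alpha$) with $O_3$ split, $\xi\ge m_1$, and
$\Sigma_\lambda\ge1+\lambda(m_1-1)-\delta>0.2$. With $O_3$ unsplit,
$\Sigma_\lambda\ge\lambda(m_1-2)-\delta$. This exceeds $0.4$ unless the link
consists of two natural actions of $S_a$, with $a\in\{3,4\}$.

Suppose that this last possibility occurs. Applying the same reasoning to a link
between $O_1$ and $O_3$, we may assume that it consists of two natural actions
of $S_b$, with $b\in\{3,4\}$. As $C$ is transitive on $O_3$, the intersection of
the two kernels has at least $ab$ orbits on $O_1$. For this intersection, the
gain counted on our three orbits is at least
\[ab+a+b-3-2\log(a!\,b!)\ge2\gamma,\]
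so~(b) holds.

There remains the case where $G=S_4$ acts naturally on the pieces of each of
$O_1,O_2,O_3$. These orbits contribute $\gamma-1-\lambda$ to the surplus. If
$r\ge4$, a fourth orbit is tied to one of them. It contributes at least
$2\lambda$ under~($\alpha$), and at least $3-\lambda$ under~($\beta$); so
$\Sigma_\lambda>0.6$. If $r=3$, assemble corresponding pieces into four rows. A
tie between pieces in different rows gives a rich child with at least four
orbits, by $2$-transitivity, and again $\Sigma_\lambda>0.6$. If there is no such
tie, Lemma~\ref{rows} gives~(c).

\medskip

Finally, let $r=4$, with every two orbits tied. If the kernel of some link
leaves an orbit unsplit, then $\xi\ge m_1+m_2-2$, and $\Sigma_\gamma>1$.
Otherwise each step found above either has surplus greater than $0.6$, or makes
no use of the fourth orbit, which adds at least $1-\gamma$ in~(\ref{surplus}).
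\end{pf}

\begin{lemma}\label{two}
Let $r=2$, and let $C$ be the kernel of a link as in Lemma~\ref{links}(a)
or~(b). Suppose that $m_i=|\Delta_i|$ for $i=1,2$. Then $C$ is connected, or $H$
is wreathed with $m_1=m_2$ rows, or no child meets both $O_1$ and $O_2$.
\end{lemma}

\begin{pf}
If some child meets both orbits, then the set of children is a common quotient
of $\Delta_1$ and $\Delta_2$. By minimality, either it is a single point, or it
is primitive and isomorphic to both. In the latter case we are in
Lemma~\ref{links}(a), and Lemma~\ref{rows} applies.
\end{pf}

Call $H$ \emph{exceptional} if its orbit lengths are all different, and either
$r=2$ and the least length is at most $9$, or $r=3$ and the least length is at
most $16$. A rich child is never exceptional.

\begin{prop}\label{excess}
We have $e(H)\ge0$. Moreover:
\begin{enumerate}\itemsep0pt
\item[(a)] if $r=1$, then $e(H)\ge1/2$ in degree $2$, and $e(H)\ge1$ in greater
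degree;
\item[(b)] if $r=2$ and $H$ is not exceptional, then $e(H)\ge1/4$;
\item[(c)] if $r\ge3$ and $H$ is not exceptional, then $e(H)\ge\gamma(r-2)$;
\item[(d)] if $r=4$ and every two orbits are tied, then $e(H)\ge1+\gamma$;
\item[(e)] if $r=3$, then $e(H)\ge1-\gamma$, and $e(H)\ge1/2$ if no orbit has
length $4$.
\end{enumerate}
\end{prop}

\begin{pf}
The bound $\Phi(H)\ge\min\{n+1,4\}$ gives~(a), and shows that $e(H)\ge0$ for
$r\le2$. For the rest we use induction on $|H|$.

\paragraph{Case $r\ge3$:}
By~(\ref{gain}) and induction, any step gives
$e(H)\ge\gamma(r-2)+\Sigma_\gamma$. So we need only consider
Lemma~\ref{step}(c). Let $R$ be the group induced on a row by the kernel on the
rows. Then
\begin{equation}\label{triple}
e(H)\ge\gamma-1+4e(R).
\end{equation}
Thus $e(H)\ge\gamma$ if $e(R)\ge1/4$. If $R$ is trivial, then $e(H)\ge1$ by
Lemma~\ref{small}. Otherwise, by induction, either $R$ consists of a fixed point
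and an exceptional component, or $R$ is connected and exceptional with an orbit
of length $4$. In both cases $H$ is exceptional, of degree at least $24$. So
$e(H)\ge\log9-3=1-\gamma$ by Lemma~\ref{wreath}. In the first case $H$ has an
orbit of length $4$. In the second, (\ref{triple}) gives
$e(H)\ge3(1-\gamma)>1/2$.

\paragraph{Case $r=2$:}
Pass to the kernel of a link. We may assume that $g<1/4$, so the hypotheses of
Lemma~\ref{two} hold. If the pieces of one orbit are points, that orbit has
length at most $9$. Since $H$ is not exceptional, the two lengths are then
equal, and all the pieces are points. So $H$ is generated by a double
transposition, or is wreathed of degree at least $6$, or is $W_2$ or $W_4$. In
each case $\Phi^*(H)\ge3^{3/2}$, which suffices.

Suppose then that no piece is a point. If $C$ is connected, then
$e(H)\ge\gamma(m_1+m_2-2)-\delta>1$. If $H$ is wreathed, we use
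Lemma~\ref{wreath}. Otherwise, let $e_i$ be the total excess of the children in
$O_i$. It is enough to show that $e_i\ge\delta/2+1/8$.

The children in $O_i$ are non-trivial and non-exceptional, so induction gives
$e_i\ge m_i/8$. This suffices if $\delta=0$, or if $\Delta_i$ is imprimitive of
size $6$ or $8$. In the other cases $\Delta_i$ is $2$-transitive and $m_i\ge3$.
So either no two pieces of $O_i$ are tied, or every two are. Then
$e_i\ge\min\{m_i/2,\gamma(m_i-2)\}$, and $e_i\ge1+\gamma$ if $m_i=4$. These
bounds suffice, by Lemma~\ref{links}.
\end{pf}

\section{Bounding the exceptions}

All groups in this section are soluble and closed. Fix $\lambda=4/5$. For a
connected group $H$, put $\bar e(H)=e(H)-\lambda(r-2)$ if $r\ge3$ and $H$ is not
exceptional, and $\bar e(H)=e(H)$ otherwise. Proposition~\ref{excess} shows that
$\bar e(H)\ge e(H)/30$. It also shows that
\begin{equation}\label{hundred}
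\bar e(H)\ge r(H)/100\quad\text{if $H$ is neither trivial nor exceptional.}
\end{equation}

We prescribe one step for each non-trivial connected group. If $r=1$, we take
the kernel on a system of maximal blocks. If $r=2$, we take the kernel of a
link. If $r\ge3$, we take a step given by Lemma~\ref{step}, using the kernel on
the rows in case~(c). Call the step \emph{costly} if $r\le2$ or case~(c) holds.
A costly step splits every orbit.

Put $\Sigma=g$ if $r\le2$, and $\Sigma=\Sigma_\lambda$ otherwise. Then, summing
over the children,
\begin{equation}\label{bar}
\bar e(H)\ge\Sigma+\sum_K\bar e(K).
\end{equation}
We have $\Sigma\ge0$ for a flat step, and $\Sigma\ge0.03$ for a step which is
neither flat nor costly. There are also absolute constants $\beta>0$ and $L\ge1$
such that every prescribed step satisfies
\begin{equation}\label{ratio}
\min\{g,\Sigma\}\ge\beta D-L.
\end{equation}
For $r=1$ this follows from Theorem~\ref{orders}. For a link it follows
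from~(\ref{surplus}) and the last assertion of Lemma~\ref{links}. For a step of
bounded index it is clear, since $\sigma\le D$.

\begin{prop}\label{infinity}
For connected groups, $e(H)$ tends to infinity with the degree.
\end{prop}

\begin{pf}
Call a sequence of connected groups \emph{bad} if the number $r$ of orbits is
constant, the least orbit length tends to infinity, and the excess converges to
a finite limit. We treat such a sequence as one group $H$, writing $e(H)$ and
$\bar e(H)$ for the limits, and we pass to subsequences freely. By~(\ref{gain})
and~(\ref{ratio}), the prescribed steps for a bad sequence have bounded $D$, and
the children again form bad sequences.

Suppose that the proposition fails. Then there is a sequence of unbounded degree
and bounded excess, so with boundedly many orbits. We may assume that each orbit
length is either bounded or tends to infinity. The kernel on the bounded orbits
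has bounded index, and one of its components gives a bad sequence.

Let $Y$ be the infimum of $e$ over bad sequences with $r=1$, and $Z$ the
corresponding infimum for $r=2$. Let $\mu$ be the infimum of $\bar e/r$ over bad
sequences with $r\ge2$, and put $\nu=\min\{Y,\mu\}$. Then $Y\ge1$ and
$1/100\le\nu<\infty$, and every bad sequence has $\bar e\ge\nu r$. We obtain a
contradiction in three stages.

\paragraph{Stage 1:} $\mu\ge\min\{2\nu,Z/2\}$.

First consider a bad sequence as in Lemma~\ref{step}(c). The group $R$ on a row
either is connected or has a transitive component, so $e(R)\ge2\nu+\lambda$.
By~(\ref{triple}), $\bar e(H)\ge6\nu$.

Now start from any bad sequence with $r\ge2$. Apply steps which are not costly,
to it and to its descendants, for as long as possible. By~(\ref{bar}), the
number of orbits never exceeds $\bar e(H)/\nu$, so the process stops. Share the
value of $\bar e$ for each final component equally among its orbits. An original
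orbit which has been split receives at least $2\nu$ in all. One which has not
been split is still tied to another orbit, by~($\alpha$). So it lies in a
component with two orbits, or in one as in Lemma~\ref{step}(c), and it receives
at least $\min\{Z/2,2\nu\}$.

\paragraph{Stage 2:} $\mu\ge2Y$.

We first show that $Z\ge2\nu+\min\{2\nu,0.04\}$. Let $H$ be bad with $r=2$. If
its step has $g\ge0$, then $e(H)\ge4\nu$. Otherwise $\delta>0$, and
Lemma~\ref{two} applies.

If $C$ is connected, then $\lambda(m_1+m_2-2)\ge\delta$, so again
$e(H)\ge4\nu$.

If $H$ is wreathed, it has $m\le4$ rows, and $\delta\le1.06(m-1)$. Now
\[e(H)\ge\max\{\log9-2,\ 2m\nu-\delta\}.\]
The first bound suffices if $2\nu\le1.1$, and the second if $2\nu>1.1$.

In the remaining case $e(H)\ge e_1+e_2-\delta$, with $e_i$ as in the proof of
Proposition~\ref{excess}. Suppose that each child in $O_i$ has $k$ orbits.
\begin{itemize}\itemsep0pt
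\item If $k=1$, then $e_i\ge m_iY\ge\nu+m_i-1\ge\nu+\delta/2+1$.
\item If $k=m_i$, then $e_i\ge m_i\nu+\lambda(m_i-2)\ge2\nu+\delta/2$.
\item Otherwise $\Delta_i$ is imprimitive, so $m_i\in\{6,8\}$ and
$\delta=2-\gamma$. Then
$e_i\ge\max\{m_i\nu,m_i/8\}\ge\nu+(m_i-1)/8\ge\nu+\delta/2+0.04$.
\end{itemize}

This proves the bound on $Z$. By Stage~1 we have $\mu>\nu$, so $\nu=Y\ge1$.
Every link has $\delta\le m+m'-4$. So a bad sequence with $r=2$ has
$e\ge(m+m')Y-\delta\ge4Y$. A second application of Stage~1 gives $\mu\ge2Y$.

\paragraph{Stage 3:} the transitive case.

As $Y=\nu$ is finite, there are bad sequences with $r=1$. Let $H$ be one,
inducing the primitive group $P$ on $t$ maximal blocks. The kernel has $t'$
orbits, where $t$ divides $t'$, and the children are conjugate.

If the children are intransitive, then Stage~2 and~(\ref{prim1}) give
\[e(H)\ge2Yt+t-1-2\log|P|\ge Y+\tfrac45.\]
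If they are transitive, then
\[e(H)\ge Y+(t'-1)(Y+1)-2\log|P|.\]
By~(\ref{prim1}) and~(\ref{prim2}), this is at least $Y+1/4$ unless $t'=t$ and
$P$ is $2$-transitive. In that case $H$ is wreathed, by Lemma~\ref{rows}, so
$P=S_t$ with $t\le4$. If $Y>2.1$, the last display gives $e(H)\ge Y+0.1$. If
$Y\le2.1$, Lemma~\ref{wreath} gives $e(H)\ge\log9-1\ge Y+0.06$.

So every bad sequence with $r=1$ has $e\ge Y+0.06$, contrary to the definition
of $Y$.
\end{pf}

\begin{prop}\label{linear}
There is a constant $\varepsilon>0$ such that every soluble closed group $H$ of
degree $n$ satisfies $v(H)\ge2\varepsilon n$.
\end{prop}

\begin{pf}
By Proposition~\ref{infinity}, we can choose $B$ so that $\bar e\ge24L$ for all
connected groups of degree at least $B$. Let $B'\ge2$ be a constant to be chosen
below. Starting from the components of $H$, apply the prescribed step to any
component of degree at least $B'$, until none remains. Let $E$ be the sum of
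$\bar e$ over the final components, and $D^*$ the sum of $D$ over the steps
which are not flat.

Each costly step splits an orbit of length at least $B'/3$. By induction, an
orbit of length $k\ge M$ gives rise to at most $2k/M-1$ splittings of orbits of
length at least $M$. So there are at most $6n/B'$ costly steps. For a step which
is neither flat nor costly, $\Sigma\ge\max\{0.03,\beta D-L\}\ge\beta'D$, where
$\beta'\in(0,\beta]$ is an absolute constant. Hence~(\ref{bar}) gives
\begin{equation}\label{total}
v(H)\ge W-6Ln/B',\qquad\text{where } W=r(H)+E+\beta'D^*.
\end{equation}

We claim that the final number of orbits is at most $cW$, for an absolute
constant $c\ge1$ independent of $B'$. This number is $r(H)+D^*+2F$, where $F$ is
the number of flat steps. Give an orbit weight $0$, $1$ or $2$, according as its
length is $1$, $2$ or more than $2$. A flat step raises the total weight by at
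least $1$, while any other step lowers it by at most $2D$. So $F$ is at most
$2D^*$ plus the final weight. By~(\ref{hundred}), the non-exceptional final
components have total weight at most $200E$. No child of a flat step is
exceptional, since each child is either rich or made up of pieces of $O_2$. Any
other step has at most $2D$ children. So the exceptional final components have
at most $r(H)+6D^*$ orbits in all. This proves the claim.

Take $B'=24cLB$. If at least half of the points lie in final components of
degree at least $B$, then
\[W\ge E\ge24L\cdot\frac{n}{2B'}=\frac{12Ln}{B'}.\]
If not, there are at least $n/(2B)$ final orbits, and so
$W\ge n/(2cB)=12Ln/B'$. In both cases (\ref{total}) gives $v(H)\ge6Ln/B'$.
\end{pf}

\begin{pf}[Proof of Theorems~\ref{main} and~\ref{index}]
Under the hypotheses of Theorem~\ref{index}, take $\Gamma$ to be a graph in
$\cS$ fixed by $H$. Lemma~\ref{fourier} and Propositions~\ref{count}
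and~\ref{linear} give
\[4|\Aut(\cS):H|\ge2^{v(H)/2}\ge2^{\varepsilon n},\]
as required.

Now suppose that $\Aut(\cS)$ is soluble, and let $H$ be the stabiliser of a
vertex $\omega$. The class $\cS$ contains exactly one graph $\Gamma$ in which
$\omega$ is isolated, and $H=\Aut(\Gamma)_\omega$. So $H$ is closed and soluble,
of index at most $n$. If $n>4$ and $\cS$ contains a non-reconstructible graph,
then $2^{\varepsilon n}\le4n$, which bounds $n$.
\end{pf}

The method stops at soluble groups because a link between two natural actions of
$S_m$ has deficit of order $m\log m$. The linear bounds of
Proposition~\ref{excess} cannot pay for this.

\section{Groups of small degree}

It remains to prove Lemma~\ref{small}. Only the definitions, the
inequalities~(\ref{lef}), Theorem~\ref{gk} and Lemma~\ref{wreath} are used.

\paragraph{The group $S_4$ on three copies of its natural set.}
This group is wreathed, with rows of size $3$. By symmetry we may assume that
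$|d|\le6$.
\begin{itemize}\itemsep0pt
\item If $d=0$, then $\psi(\bar d)=125$.
\item If $1\le|d|\le3$, then $\psi(d)\ge2$ and $\psi(\bar d)\ge8$.
\item If $|d|=4$, then $\psi(d)\ge3$ and $\psi(\bar d)\ge6$.
\item If $|d|\ge5$ and $d$ has an odd entry, then $\psi(d)$ and $\psi(\bar d)$
are at least $3$. They are even, because $c\mapsto d-c$ has no fixed point, and
likewise for $\bar d$. So both are at least $4$.
\item If $d$ is a permutation of $(4,2,0)$, then both are at least $5$, by
contraction in the full orbit.
\end{itemize}

This leaves $d=\bar d=(2,2,2)$. It is enough to show that no non-zero invariant
$F$ of this type is annihilated by all invariants of degrees $1$ and $2$. If $F$
is annihilated by the three orbit sums, then its coefficient at $(T_1,T_2,T_3)$
depends only on the three partitions $\{T_i,T_i^c\}$, and sums to zero over
each. Label the partitions by $s_i\in\mathbb{Z}/3$. By invariance, the
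coefficient is a fixed multiple of $\cos(2\pi(s_1+s_2+s_3)/3)$. But then
$(\sum_kx_{k1}x_{k2})\circ F$ has a non-zero coefficient at
$(\{1\},\{2\},\{1,2\})$. Hence $\Phi\ge16$.

\paragraph{The groups $W_2$ and $W_4$.}
The two orbits may be written as $\{\pm e_a\}$ and $\{\pm f_b\}$, for two
orthonormal bases of $\mathbb{R}^N$. The matrix
$h=(\langle e_a,f_b\rangle)$ is invertible and has no zero entry. If $x,x'$ are
the variables of $\pm e_a$, put
\[u_a=x-x',\qquad y_a=x+x',\qquad z_a=xx',\]
and use primed letters for the second orbit. Then $\ell=\sum y_a$ and
$p=\sum z_a$ are invariant, as are $\ell'$, $p'$ and $q=\sum h_{ab}u_au'_b$. On
a single pair, the non-zero contractions among $u,y,z$ are
\[u\circ u=y\circ y=2,\qquad u\circ z=-u,\qquad y\circ z=y,\qquad z\circ z=1.\]

By~(\ref{lef}), it suffices to prove that $\psi(d)\ge3$ when $|d|=2N$. By
Theorem~\ref{gk}, applied to one orbit, we may assume that $d=(N,N)$. We show
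that an invariant $F$ of this type which is annihilated by $\ell,p,\ell',p',q$
is zero.

Let $U_J$ be the space of forms of degree $N$ on the first orbit which are
annihilated by $\ell$ and $p$, and whose terms have the factor $u_a$ exactly for
$a\in J$. Then $F=\sum F_{JJ'}$, with $F_{JJ'}\in U_J\otimes U'_{J'}$. The
contraction rules show that $U_J=0$ if $N-|J|$ is $1$ or $2$. They also show
that, if $N-|J|=3$, then $U_J$ is spanned by the form whose factor outside $J$
is the antisymmetrisation of $1\otimes y\otimes z$. Since $-1\in W_N$, we have
$F_{JJ'}=0$ unless $|J|+|J'|$ is even.

Suppose that each of $J,J'$ is empty or full, with $U_J$ and $U'_{J'}$ non-zero.
The part of $q\circ F$ belonging to $(J\triangle\{a\},J'\triangle\{b\})$ is
$h_{ab}u_au'_b\circ F_{JJ'}$, so this vanishes for all $a,b$. But the map
$G\mapsto(u_a\circ G)_a$ is injective on $U_J$: this is clear for full $J$, and
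for empty $J$ its kernel lies in the span of $y_1\cdots y_N$, which is not
annihilated by $\ell$. The same holds on the second orbit, so $F_{JJ'}=0$. This
settles $N=2$.

For $N=4$ we are left with $F=\sum c_{ab}\phi_a\phi'_b$, where $\phi_a$ is the
part of the antisymmetrisation of $1\otimes y\otimes z\otimes u$ having $u$ in
position $a$. The terms of $q\circ F$ containing $u_au_iu'_bu'_j$ give
\[c_{ab}h_{ij}-c_{aj}h_{ib}-c_{ib}h_{aj}+c_{ij}h_{ab}=0.\]
Writing $(c_{ab})=Mh$, this says that $M\eta\wedge\zeta+\eta\wedge M\zeta=0$ for
all $\eta,\zeta\in\mathbb{R}^4$. So $M=0$ and $F=0$, which completes the proof
of Lemma~\ref{small}.

\end{document}
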